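\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Disturbance size determines whether patterned vegetation collapses or proliferates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Repeated local disturbances may destroy a patterned ecosystem or leave it fluctuating around a finite biomass.
In simulations of a dryland model, Zelnik, Meron and Bel found collapse in the bistability range of bare soil and patterns, and attributed the contrasting response of a wetter bistability range to localized states.
Here, we prove that in the limit of fast soil water diffusion, both responses occur in the dry range, at the same precipitation rate and without localized states.
The number of vegetation spots follows an explicit birth--death chain, with a sharp threshold at the width of a single spot.
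Wider disturbances cause collapse, and we obtain its mean time.
Narrower ones multiply the spots, erase the initial condition, and select the wavelength at which the spot width equals the disturbance size.
We derive the chain from the reaction-diffusion equations in two settings: for the original kinetic parameters and precipitation rate, with sparse patterns and disturbance sizes near or above the threshold; and for general parameters near the dry end of the range, with arbitrary initial wavelength and relative disturbance size.
\end{abstract}
\maketitle

\section{Introduction}
Spatially extended ecosystems can respond to stress in ways that uniform ones cannot.
A shift between stable states may proceed gradually through the motion of fronts \cite{Bel,ZM}, or be avoided by spatial reorganization \cite{Rietkerk}.
Dryland vegetation is a well-studied example. Its patterns adapt to declining precipitation by losing patches and rearranging the remaining ones \cite{Siteur,BD}.

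Zelnik, Meron and Bel \cite{ZMB} simulated the repeated removal of vegetation at random places in a simplified version of the Gilad et al. model \cite{Gilad}.
At low precipitation, where isolated spots are stable, the biomass always declined to zero.
In the bistability range of patterns and uniform vegetation, it settled at a finite level that was independent of the initial condition and could exceed the initial biomass.
They attributed the difference to localized (hybrid) states, that is, confined patterned domains within a uniform state, which exist only in the second range. A single disturbance size was used.

Later studies classified the localized states of this model \cite{AP}, constructed spots and periodic patterns in a closely related one \cite{Jaibi}, and described how uniform ecosystems recover from local disturbances \cite{ZAL}.
Flat-topped spots are also known to split spontaneously when a parameter passes a fold \cite{KWW}.
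We are not aware of a criterion for collapse under repeated disturbances when spots do not split on their own.
Here, we derive such a criterion, together with the collapse time on one side of the threshold and the stationary distribution on the other.
It shows that persistence, loss of memory and biomass gain do not require localized states.

\section{Model and Methods}
We use the dimensionless one-dimensional model of Ref.~\cite{ZMB} for the biomass $b$ and the soil water $w$.
Let $\delta_w$ be the ratio of water to biomass diffusivity.
We set $\eps=\delta_w^{-1/2}$ and $u=\lambda w$, and measure lengths in units of $\sqrt{\delta_w}$:
\begin{align}
b_t&=\eps^2b_{xx}+f(b,u), & f&=\varphi(b)\,[u-U(b)], \label{b}\\
u_t&=u_{xx}+\lambda p-a(b)u, & a&=\nu(1-\rho b)+\lambda b(1+\eta b)^2, \label{u}
\end{align}
where $U(b)=[(1+\eta b)^2(1-b)]^{-1}$, $\varphi=b/U$ and $0\le b\le1$.
Here, $p$ is the precipitation rate, $\nu$ the evaporation rate, $\lambda$ the uptake coefficient, $\eta$ the root-to-shoot ratio and $\rho$ the shading factor.
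We assume $\eta>1/2$ and $\lambda>\nu\rho\ge0$, so that $a'>0$. The values used in Ref.~\cite{ZMB} are
\begin{equation}
\nu=\lambda=2,\qquad \eta=6,\qquad \rho=0.2, \label{par}
\end{equation}
and collapse was observed there at $p=0.4$, $\delta_w=1000$.

The function $U$ has a single minimum, $u_f=U(b_f)$.
For fixed $u\in(u_f,1)$, Eq.~\eqref{b} is bistable, with stable states $0$ and $B(u)>b_f$.
There is then a unique speed $c(u)$ and, up to translation, a unique decreasing front $\Phi(\xi;u)$ satisfying $\Phi''+c\Phi'+f(\Phi,u)=0$, which approaches $B(u)$ and $0$ exponentially \cite{FM}.
Both depend smoothly on $u$, and $c'>0$ because $f_u>0$.
The speed vanishes at the Maxwell value $u_M$, where $\int_0^Bf\,db=0$.
Bare soil has $u=u_0=\lambda p/\nu$. We take $u_M<u_0<1$, so that bare soil is stable and $p>p_M=\nu u_M/\lambda$.

The system is a ring of length $L$.
At the times $t=jT/\eps$, $j=0,1,\dots$, we set $b=0$ on an interval of length $L_0$, which we call a cut.
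The positions of the cuts are independent and uniform.
We let $\eps\to0$ and then $T\to\infty$, so that, as in Ref.~\cite{ZMB}, the system relaxes between disturbances.
All the results are analytical. The letters $C$ and $c_0$ denote positive constants.

\section{Fronts and steady states for constant conditions}
For small $\eps$, the vegetation occupies a finite union of intervals $\Omega$, with indicator function $\chi_\Omega$.
The biomass is $b_\Omega=\chi_\Omega B(Z)$, where the water profile $Z=Z_\Omega$ solves
\begin{equation}
Z''=\nu(Z-u_0)+\chi_\Omega h(Z),\qquad h(z)=z\,[a(B(z))-\nu]. \label{Z}
\end{equation}
In the slow time $\tau=\eps t$, each endpoint $x_i$ of $\Omega$ moves outward with speed $c(Z(x_i))$.
We prove this reduction in the Appendix.
It holds as long as fronts do not collide and $Z$ stays above a fixed level $u_1>u_f$, and we will verify both conditions.
To define the front dynamics for every $\Omega$, we continue $h$ and $c$ smoothly below $u_1$, keeping $h$ positive and nondecreasing and $c$ negative.

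By the maximum principle, adding vegetation lowers $Z$ everywhere.
If $G$ is the Green's function of $\nu-\partial_x^2$, then $u_0-Z=G*(\chi_\Omega h)$, and
\begin{equation}
|Z_\Omega-Z_{\Omega'}|\le C\,G*|\chi_\Omega-\chi_{\Omega'}|,\qquad |Z'|\le\sqrt\nu\,(u_0-Z). \label{loc}
\end{equation}
The second inequality is an equality in an unbounded gap of the line, and is strict between two intervals. Define
\[
H(z)=\int_{u_M}^z h,\qquad P(z)=\tfrac12\nu(u_0-z)^2+H(z).
\]
The function $P$ is convex, and $Z'^2/2-P(Z)$ is constant on each interval of $\Omega$. With Eq.~\eqref{loc}, this gives
\begin{equation}
P(Z)\ge H(Z(x_i))\quad\text{throughout an interval with endpoint }x_i. \label{low}
\end{equation}
We work in the range where isolated spots exist, namely, where
\begin{equation}
P(z_*)=0\quad\text{and}\quad P'(z_*)>0\quad\text{for some }z_*\in(u_f,u_M). \label{spot}
\end{equation}
We choose $u_1<z_*$.
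Condition \eqref{spot} holds whenever $p-p_M$ is small.
For the parameters \eqref{par}, it holds for all $p_M<p\le0.4$, where $p_M\approx0.139$ (see the Appendix).

In a steady state, $Z=u_M$ at every front.
Each interval and each bounded gap is then symmetric, so $|Z'|$ has the same value $s$ at all the fronts.
A gap of length $g$ has
\[
s=s_*\Theta(g),\qquad s_*=\sqrt\nu\,(u_0-u_M),\qquad \Theta(g)=\tanh(\sqrt\nu\,g/2).
\]
On an interval, $Z''=P'(Z)$ and $Z\ge z_*$.
By the comparison principle, its width increases strictly with $s$, from $0$ to a finite value $\ell_*$ at $s=s_*$.
Thus, every nonuniform steady state is either periodic or a single spot of width $\ell_*$ on the line. \emph{The front dynamics has no hybrid states.}
The width $\ell(\Lambda)$ of the spots increases from $0$ to $\ell_*$ with the wavelength $\Lambda$.
On the ring, there is, up to translation, one steady state $\Omega_N$ with $N$ spots. Their width is $\ell_N=\ell(L/N)$.

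As in other systems with a fast inhibitor \cite{GMP}, the fronts descend an energy. In our case, it is
\begin{equation}
E(\Omega)=-\min_z\int\Big[\tfrac12z'^2+\tfrac12\nu(u_0-z)^2+\chi_\Omega H(z)\Big]dx .
\end{equation}
The minimizer is $Z_\Omega$, so adding vegetation on a length $d\xi$ at $x$ changes $E$ by $-H(Z(x))\,d\xi$.
Hence, $dE/d\tau=-\sum_iH(Z(x_i))\,c(Z(x_i))$, which is negative except in a steady state.
Bare soil has $E=0$, and the fully vegetated ring has $E=-L\min P>0$.

A minimizer of $E$ among sets of at most $N$ intervals is therefore some $\Omega_k$ with $k\le N$.
If $k<N$, a short interval added in a gap, where $Z>u_M$, would lower $E$.
So $\Omega_N$ is the unique minimizer up to translation, and $E_N=E(\Omega_N)$ decreases strictly with $N$.
A collision would produce a set with energy at least $E_{N-1}$. LaSalle's invariance principle then gives a \emph{trapping property}:
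if a solution with $N$ intervals reaches $E<E_{N-1}$, it has no later collision and approaches the translates of $\Omega_N$.

\section{Responses to Repeated Random Disturbances}
Suppose that a cut is shorter than the gaps of $\Omega_N$.
It falls strictly inside a spot with probability $N(\ell_N-L_0)_+/L$, and covers a spot with probability $N(L_0-\ell_N)_+/L$, where $y_+=\max(y,0)$.
Consider the Markov chain $N_0,N_1,\dots$ with
\begin{equation}
\Pr(N\to N+1)=\frac NL(\ell_N-L_0)_+,\qquad \Pr(N\to N-1)=\frac NL(L_0-\ell_N)_+, \label{chain}
\end{equation}
which otherwise stays in place.

Start Eqs.~\eqref{b} and \eqref{u} from $(b_\Omega,Z_\Omega)$ with $\Omega=\Omega_{N_0}$, $N_0\ge1$.
Let $\mathcal A$ be the event that, for each $j=1,\dots,n$, the biomass at the end of the $j$th waiting time is within $\alpha$, in $L^1$, of a translate of $b_{\Omega_{k_j}}$.
We say that the model \emph{follows the chain} if, for all $n$, all $k_1,\dots,k_n$ and all small $\alpha>0$,
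\begin{equation}
\lim_{T\to\infty}\limsup_{\eps\to0}\big|\Pr(\mathcal A)-\Pr(N_1=k_1,\dots,N_n=k_n)\big|=0. \label{limit}
\end{equation}

\begin{theorem}
Take the parameters \eqref{par}, any $p\in(p_M,0.4]$ and any $L_{\max}>\ell_*$.
There are $\ell_0<\ell_*$ and $\Lambda_0$, independent of $L$, such that the model follows the chain whenever $\ell_0\le L_0\le L_{\max}$ and $L/N_0\ge\Lambda_0$.
\end{theorem}

\begin{theorem}
Take any admissible $\nu,\lambda,\eta,\rho$, any $L$ and $N_0$, and any $0<\theta_1<\theta_2$.
If $p-p_M>0$ is small enough, the model follows the chain for all $\theta_1\le L_0/\ell_*\le\theta_2$.
\end{theorem}

Since $\ell_N$ decreases strictly with $N$, the chain has a sharp threshold at $L_0=\ell_1$, and $\ell_1\to\ell_*$ as $L\to\infty$.

\emph{Collapse.} For $L_0>\ell_1$, spots are only lost, and bare soil is reached with probability one.
Adding the means of the geometric waiting times gives the mean number of disturbances until collapse,
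\begin{equation}
\sum_{N=1}^{N_0}\frac{L}{N(L_0-\ell_N)}.
\end{equation}

\emph{Persistence.} For $L_0<\ell_1$, bare soil is never reached. Let $N_*$ be the largest $N$ with $\ell_N>L_0$.
The chain can only rise from $N\le N_*$ and only fall from $N>N_*$.
From any $N_0\ge1$, it enters $\{N_*,N_*+1\}$ and stays there. Its distribution converges to $\pi$, where
\begin{equation}
\frac{\pi(N_*)}{\pi(N_*+1)}=\frac{(N_*+1)(L_0-\ell_{N_*+1})}{N_*(\ell_{N_*}-L_0)}.
\end{equation}
Moreover, $N_*<L/\Lambda_*\le N_*+1$, where the selected wavelength $\Lambda_*$ is given by
\begin{equation}
\ell(\Lambda_*)=L_0. \label{select}
\end{equation}
In a large system, the vegetation cover approaches $L_0/\Lambda_*$.
Starting from one spot, the removal of vegetation therefore multiplies the total biomass by a factor of order $L$.

Near $p_M$, we have $P'=h_M+O(p-p_M)$ on the spots, where $h_M=h(u_M)$.
Hence, $\ell_*\sim2s_*/h_M$ and $\ell(\Lambda)/\ell_*\to\Theta(\Lambda)$. At a fixed ratio $L_0/\ell_*<1$, Eq.~\eqref{select} becomes
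\begin{equation}
\Lambda_*\to\frac{2}{\sqrt\nu}\operatorname{artanh}\frac{L_0}{\ell_*}\qquad(p\to p_M).
\end{equation}

\section{Responses to a Single Disturbance}
To prove the theorems, we must show that after a cut, no remnant or neighboring spot dies, merges or splits.
Let a cut whose endpoints are not fronts leave a set $\Omega$ of $N'$ intervals.
Before the fronts move, the profiles adjust according to
\begin{equation}
b_t=f(b,u)\ \text{in }\Omega,\qquad b=0\ \text{outside }\Omega,\qquad u_t=u_{xx}+\lambda p-a(b)u. \label{fast}
\end{equation}
We call the cut \emph{regular} if
\begin{itemize}
\item[(a)] the solution of Eq.~\eqref{fast} converges uniformly to $(b_\Omega,Z_\Omega)$;
\item[(b)] the front dynamics starting from $\Omega$ has no collision, keeps $Z>u_1$, and approaches the translates of $\Omega_{N'}$.
\end{itemize}
Regularity survives small changes of the cut and of the pattern being cut.
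For (a), this follows from continuity on bounded times and the strict criterion \eqref{crit} of the Appendix, applied at a late time.
For (b), it follows from the trapping property, since the invariant sets $\{E<E_{N'}+\alpha\}$ shrink to the translates of $\Omega_{N'}$ as $\alpha\to0$.

It suffices to prove regularity for all $\Omega_N$ that the chain can visit.
Indeed, after discarding cut positions of arbitrarily small probability, we have a compact set of regular cuts.
For large $T$, they all carry a neighborhood of $\Omega_N$ into any prescribed neighborhood of the translates of $\Omega_{N'}$.
The next cut is again uniform relative to the pattern.
Thus, $n$ steps of the front dynamics converge in distribution to the chain as $T\to\infty$.
The sharp-front limit of the Appendix and dominated convergence then give Eq.~\eqref{limit}.

\subsection{Sparse patterns: proof of Theorem 1}
We first consider the line, and write $E_*<0$ for the energy of the isolated spot.
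A single interval of width at most $\ell_*$ has $Z>u_M$ at its ends until its width is $\ell_*$.
It grows to the isolated spot with $Z\ge z_*$, and $E\to E_*$.

Next, take two remnants of zero width at distance $\ell_*$. They evolve as $[-y,-x]\cup[x,y]$.
We claim that $Z(y)>u_M$ at all times.
While this holds, $y$ increases. The gap cannot close, since a single interval longer than $\ell_*$ has $Z(y)<u_M$.
The widths cannot return to zero, since $Z=u_0$ at zero width.
On $[x,y]$, we have $Z'^2/2=P(Z)-H(Z(y))$, and the strict inequality in Eq.~\eqref{loc} at $x$ gives $Z(x)<Z(y)$.
If $Z(y)$ reached $u_M$, the outer fronts would be at rest and the inner ones would be retreating.
Then $dZ(y)/d\tau>0$, which is impossible at a first hitting time.
This proves the claim, and Eq.~\eqref{low} gives $Z>z_*$.

The widths stay below $\ell_*$, so $E$ is bounded, and $Z\to u_M$ at all four fronts along a sequence of times.
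If the separation stayed bounded along a subsequence, the limit would be a steady state of finite extent greater than $\ell_*$, and none exists.
The remnants therefore separate into two full spots, and $E\to2E_*$.

We now turn to the ring. Take any sequence of cuts that meet a spot, with $L/N\to\infty$, $L_0\le L_{\max}$ and $\liminf L_0\ge\ell_*$.
Along a subsequence, the number $j\in\{0,1,2\}$ of remnants is constant and their endpoints converge.
If $j=2$, they converge to two points at distance $\ell_*$.
We show that these cuts are eventually regular. Property (a) is proved in the Appendix.

By Eq.~\eqref{loc}, the interaction between different spots tends to zero, uniformly in $N$.
Inserting a spot in a gap of $\Omega_{k-1}$, or deleting one from $\Omega_k$, and using minimality, we obtain
\begin{equation}
E_k-E_{k-1}\to E_*\qquad(L/k\to\infty). \label{step}
\end{equation}
On bounded times, the remnants follow the solutions on the line, and the other fronts move by $o(1)$.
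The energy change due to the cut and the dissipation at the fronts of the remnants converge to their values on the line. The other fronts can only lower $E$.
For any $\alpha>0$, a fixed time therefore suffices to reach $E\le E_N+(j-1)E_*+\alpha/2$. Eventually, this implies
\[
E\le E_{N'}+\alpha,\qquad N'=N+j-1.
\]
If $N'=0$, there is nothing more to prove. Otherwise, Eq.~\eqref{step} shows that the solution is trapped when $\alpha$ is small.

It remains to bound $Z$ at later times.
Closing an interval or a gap costs at most $C$ times its length, and results in an energy of at least $E_{N'-1}$. All these lengths are thus bounded below.
Since $Z(x_i)$ is uniformly Lipschitz in $x_i$, moving this front alone can lower $E$ by $c_0H(Z(x_i))^2$.
As $E_{N'}$ is the minimum, $|H(Z(x_i))|\le C\sqrt\alpha$.
Equations \eqref{low} and \eqref{spot} give $Z\ge z_*-C\sqrt\alpha>u_1$, which proves (b).

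Since the sequence was arbitrary, there are $\ell_0<\ell_*$ and $\Lambda_0$ such that all cuts with $\ell_0\le L_0\le L_{\max}$ and $L/N\ge\Lambda_0$ are regular and shorter than the gaps.
We increase $\ell_0$, if needed, so that $\ell_0\ge\ell(2\Lambda_0)$.
The chain then rises only from states with $L/N>2\Lambda_0$, so it never leaves the range $L/N\ge\Lambda_0$. \qed

\subsection{Arbitrary wavelengths: proof of Theorem 2}
Let $\mu=u_0-u_M\to0$ and $\mu_1=\mu\log(1/\mu)$.
Since $\ell_N/\ell_*\to\Theta(L/N)$, the chain visits a bounded set of values of $N$, and we fix one of them.
A cut has length $O(\mu)$ and meets at most one spot, which we label $0$.
Without a collision, no interval can outgrow $\ell_*=O(\mu)$, because $Z\le u_M$ at the ends of an interval of that width. Hence,
\begin{equation}
Z=u_0-h_M\,G*\chi_\Omega+O(\mu^2)\quad\text{in }C^1, \label{exp}
\end{equation}
and $Z>u_1$ for a fixed $u_1$. The same expansion gives
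\[
E=-\mu h_M|\Omega|+\tfrac12h_M^2\iint_{\Omega\times\Omega}G+O(\mu^3),\qquad E_k=-\mu^2\sqrt\nu\,k\,\Theta(L/k)+O(\mu^3).
\]
In particular, $E_{k-1}-E_k\ge c_0\mu^2$.
Property (a) follows from the criterion \eqref{crit}, with $\beta_0=b_f$ and $\beta_1=B(u_1)$, since its left side is $O(\mu^2)$.
We must show that the solution is trapped before any collision.

Let spot $i$, located at $X_i$, consist of $n_i$ intervals of total length $\mu M_i/h_M$.
After the cut, $n_0\in\{0,1,2\}$ and all other $n_i$ equal $1$.
Up to the time $\tau_1=C\log(1/\mu)$, the fronts move by $O(\mu_1)$, and Eq.~\eqref{exp} gives
\begin{equation}
\frac{dM_i}{d\tau}=2n_ih_Mc'(u_M)\Big[1-\sum_kG(X_i-X_k)M_k\Big]+O(\mu_1). \label{mass}
\end{equation}
The matrix $G(X_i-X_k)$ is positive definite.
If $g_i$ are the distances between successive surviving spots, the equilibrium is $M_i=\sqrt\nu\,[\Theta(g_{i-1})+\Theta(g_i)]$.
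We write $\bar M$ for its value before the cut.

\emph{One or two remnants.}
Let the cut reduce $M_0$ by $M^\circ\le\bar M+O(\mu)$. Up to $O(\mu_1)$,
\[
M_i-\bar M=-M^\circ\sqrt{n_i/n_0}\,(e^{-\tau S})_{i0},
\]
with $S$ symmetric and positive definite.
The diagonal entry decreases to zero. The off-diagonal entries have modulus at most $1/2$, since the spectrum of $e^{-\tau S}$ lies in $[0,1]$.
The other spots therefore keep about half their width or more, and the remnants regrow.
A very short remnant requires $M^\circ\ge c_0$, so its initial growth dominates the error term.
For large $C$, all $M_i(\tau_1)=\bar M+O(\mu_1)$.
If $n_0=1$, then $E(\tau_1)=E_N+o(\mu^2)<E_{N-1}$, and the solution is trapped.

If $n_0=2$, the four fronts have equal speeds to leading order, and each advances by $L_0/4+o(\mu)$.
The two remnants, $I_1$ on the left and $I_2$ on the right, remain separated by at least $L_0/2-o(\mu)$.
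At time $\tau_1$, slide $I_2$ leftward until it touches $I_1$, and call the resulting set $\tilde\Omega$.
Per unit displacement, the energy increases by
\[
\int_{I_2}h(Z)Z'\,dx=\tfrac12h_M^2|I_1||I_2|+O(\mu^2\mu_1).
\]
Here, we used Eq.~\eqref{exp} and $G'(0^+)=-1/2$. The contribution of $I_2$ itself vanishes, and those of the other spots cancel to leading order, because $G'$ is odd.
Thus, $E(\Omega)\le E(\tilde\Omega)-c_0\mu^3$.

The widths of $\tilde\Omega$ and $\Omega_N$ differ by $O(\mu\mu_1)$, and their centers by $O(\mu_1)$.
On the straight path between them, the derivatives of $E$ with respect to widths and centers are $O(\mu\mu_1)$ and $O(\mu^2\mu_1)$, respectively.
So $E(\tilde\Omega)=E_N+O(\mu^2\mu_1^2)=E_N+o(\mu^3)$.
It follows that $E(\Omega)<E_N$, and the $N+1$ intervals are trapped.

\emph{No remnant.}
We may assume $N\ge2$.
Since $\Theta(2g)<2\Theta(g)$, the equilibrium of Eq.~\eqref{mass} shifts by a nonnegative vector of Euclidean norm less than $\bar M$.
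To leading order, the distance to this equilibrium decreases, so all the surviving widths remain positive.
The centers then drift with velocity $\frac12c'(u_M)\int Z'dx+O(\mu^3)$, the integral being over the spot.
At the equilibrium widths, this is
\[
\frac{dX_i}{d\tau}=\frac{\mu^2\nu\,c'(u_M)}{4h_M}\big[\Theta(g_i)^2-\Theta(g_{i-1})^2\big],
\]
a pulse-location equation of the type studied in Ref.~\cite{BD}.
The widths are uniformly exponentially stable at fixed positions. By Tikhonov's theorem \cite{Tikhonov}, the solution therefore follows this equation, up to $o(1)$, on bounded intervals of $\mu^2\tau$.
The rate $dg_i/d\tau$ is a positive multiple of $\Theta(g_{i+1})^2-2\Theta(g_i)^2+\Theta(g_{i-1})^2$.
Hence, $\min g_i$ does not decrease, and $\sum g_i^2$ decreases unless the gaps are equal.
So $E/\mu^2$ comes arbitrarily close to $E_{N-1}/\mu^2$, and the $N-1$ intervals are trapped. \qed

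\section{Discussion}
We have shown that collapse under repeated disturbances is not an intrinsic property of the bistability range of bare soil and patterns.
A cut that falls inside a spot leaves two remnants, and competition for water drives them apart until each is a full spot.
The same competition narrows the spots as they multiply, and the multiplication stops when a cut no longer fits inside one.
This feedback produces a finite stationary biomass, loss of memory and biomass gain, the three responses associated with localized states in Ref.~\cite{ZMB}.
Unlike spontaneous replication \cite{KWW}, it acts where undisturbed spots are stable.

The criterion is consistent with the simulations of Ref.~\cite{ZMB}.
At $p=0.4$, we find $\ell_*\le0.162$, which is less than $5.2$ in the original length units when $\delta_w=1000$. The disturbances used there had length $50$.

Our results concern the limit $\delta_w\to\infty$, taken for an arbitrary but fixed number of disturbances. They give no error bound at $\delta_w=1000$, and the constants $\ell_0$ and $\Lambda_0$ are not explicit.
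We have not treated oscillating precipitation, the wetter bistability range, or cuts much narrower than a spot when $p$ is far from $p_M$.
Two-dimensional patterns also call for further study, since a small clearing perforates a planar spot without dividing it.

\appendix*
\section{}
\subsection{Recovery of the profiles}
Consider Eq.~\eqref{fast}, and write $Z=Z_\Omega$, $B=B(Z)$, $m=\min Z>u_f$ and $r=\log(u/Z)$.
We use a predator--prey Lyapunov function \cite{Harrison}, weighted by the steady state as in Ref.~\cite{NSW}:
\[
\mathcal L=\int Z^2(e^r-1-r)\,dx+\int_\Omega Z\int_B^b\frac{a(s)-a(B)}{\varphi(s)}\,ds\,dx=\mathcal L_u+\mathcal L_b.
\]
The ratio $y=u/Z$ obeys $Z^2y_t=(Z^2y_x)_x+\lambda pZ(1-y)-[a(b)-a(b_\Omega)]Z^2y$. Multiplying by $1-1/y$, we find that the cross terms cancel:
\[
\frac{d\mathcal L}{dt}=-\int\big[Z^2r_x^2+2\lambda pZ(\cosh r-1)\big]dx-\int_\Omega Z\,[a(b)-a(B)][U(b)-U(B)]\,dx.
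\]
The first integral is at least $\int(m^2r_x^2+\lambda pm\,r^2)\,dx\ge D\|r\|_\infty^2$.
On the line, $D=2\sqrt{\lambda p}\,m^{3/2}$. On the ring, $D$ has the additional factor $\tanh(\sqrt{\lambda p/m}\,L/2)$.

Let $\beta_0<\beta_1\le B(m)$, with $U(\beta_0)<m$, and let $b\ge\beta_1$ on $\Omega$ initially. We claim that (a) holds if
\begin{equation}
\mathcal L(0)<4D\int_{\beta_0}^{\beta_1}\log\frac{m}{U(s)}\,\frac{ds}{s}. \label{crit}
\end{equation}
As long as $b\ge\beta_0$ on $\Omega$, the second integral in $d\mathcal L/dt$ is nonnegative, so $\int\|r\|_\infty^2dt\le\mathcal L(0)/D$.
Where $\beta_0\le b\le\beta_1$, put $\zeta=\log(m/U(b))\ge0$.
Since $\partial_t\log b=u/U-1\ge\zeta-\|r\|_\infty$, we have $\zeta\,\partial_t\log b\ge-\|r\|_\infty^2/4$.
Integrating over a descent from $\beta_1$ to $\beta_0$ would contradict Eq.~\eqref{crit}.
Hence, $b>\beta_0$ for all times.
As $r$ is uniformly continuous in time, $u\to Z$ uniformly. The equation for $b$ then gives $b\to B$ uniformly on $\Omega$.
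Also, $\mathcal L\to0$; on the line, this uses $|u-u_0|\le Ce^{-\sqrt\nu|x|}$.

\subsection{Verification for the parameters \eqref{par}}
All decimals below are rounded values of explicit expressions.
Let $p_M<p\le0.4$, and put $R=B/(1-B)$. On the vegetated branch,
\[
z=\frac{(1+R)^3}{(1+7R)^2},\qquad h=2R-0.4zB,\qquad P'=2R+2z(1-0.2B)-2p.
\]
The first function is convex, so $R(z)$ is concave.
The Maxwell condition is $324B^2-180B-55=0$, which gives $B\approx0.77468$, $R\approx3.438$ and $p_M=u_M\approx0.13912$.
At $z_1=U(0.72)\approx0.12619$, we have $R=18/7$. The trapezoid rule for $R$ yields
\[
\int_{z_1}^{u_M}P'dz\ge0.01293\,(2.571+3.438-0.588)>0.07>(p-u_M)^2=P(u_M).
\]
Since $P'(z_1)\ge4.558$, condition \eqref{spot} holds with $z_*>z_1$. With $\vartheta=\sqrt{p/0.4}\in(0.589,1]$,
\[
s_*\le0.369\,\vartheta,\qquad \ell_*\le2s_*/4.558\le0.162,\qquad p-z_1\le0.274\,\vartheta.
\]

We now check Eq.~\eqref{crit} on the line, when the isolated spot, with profiles $(B^\circ,Z^\circ)$, is reduced to a subinterval $I$.
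Put $V=Z-Z^\circ\ge0$ and $\Delta=m-z_1\le0.274\,\vartheta$.

\emph{The water term.}
Since $|Z'|\le s_*$, we have $V\le V_0=\Delta+0.06\,\vartheta$ on the original spot. Outside it, $V$ decays at the rate $\sqrt2$.
Initially, $r\le0$, so $Z^2(e^r-1-r)\le Z^2r^2/2\le V^2Z/(2Z^\circ)$. Therefore,
\[
\mathcal L_u(0)\le0.435\,V_0^2(1+8V_0)\le\vartheta\,(0.0024+0.09\Delta+2.5\Delta^2).
\]

\emph{The biomass term.}
The function $a-\nu$ is a cubic with nonnegative coefficients, so $a(B)-a(s)\le3[a(B)-\nu]\log(B/s)$ for $s\le B$.
Using $1/\varphi(s)\le Z/s$ on $[B^\circ,B]$, the integrand of $\mathcal L_b(0)$ is at most $\frac32h(Z)\,Z\log^2(B/B^\circ)$.
Since $-(1/U)'=(1+6s)(18s-11)$, the Cauchy--Schwarz inequality gives
\[
Z\log^2\frac B{B^\circ}\le\frac V{Z^\circ}\int_{0.72}^1\frac{ds}{s^2(1+6s)(18s-11)}\le\frac{V\log(7/1.96)}{18\,z_1(0.72)^2(5.32)}\le0.204\,V.
\]
Next, $h'\le2R'(z_1)<154$, so $V''\le12.5^2\,V$ on the whole line.
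Thus, $V$ is the convolution of $e^{-12.5|x|}$ with a nonnegative function, and $|V'|\le12.5\,V$.
At the center of $I$, $V\le\Delta$, so $V\le e^{12.5\ell_*/2}\Delta\le2.8\Delta$ on $I$.
Finally, $\int_Ih(Z)=2\int(p-Z)\le2\int(p-Z^\circ)\le2s_*+2(p-z_1)\ell_*\le0.83\,\vartheta$.
Together, these give $\mathcal L_b(0)\le0.72\,\vartheta\Delta$.

\emph{The right side.}
Take $\beta_0=0.5$, for which $U=1/8<z_1$, and $\beta_1=0.72$.
Between them, $\log(z_1/U)$ is concave and nonnegative, and it exceeds $0.0658$ at $s=0.6$.
The integral in Eq.~\eqref{crit} is therefore at least $0.01+0.364\log(m/z_1)$.
Using $m\log(m/z_1)\ge\Delta$ and $\sqrt m\ge0.355+\Delta$, the right side is at least
\[
\vartheta\,(0.0032+0.92\Delta+2.6\Delta^2)>\mathcal L_u(0)+\mathcal L_b(0).
\]
This proves recovery on the line. If the remnants have zero length, $u$ simply increases to $u_0$, and again $\mathcal L\to0$.

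Now take the sequence of rings in the proof of Theorem 1.
On bounded times, the solution near the cut converges to that on the line.
Its deviation from the state before the cut decays exponentially with the distance from the cut, uniformly in $N$, by Duhamel's formula and Gronwall's inequality. The same is true of $V$, by Eq.~\eqref{loc}.
At a sufficiently late fixed time, therefore, $\mathcal L$ is eventually as small as we wish and $b>0.72$ on $\Omega$.
The right side of Eq.~\eqref{crit} is bounded below, so (a) follows.

\subsection{The sharp-front limit}
We say that $(b,u)$ \emph{approximates} $\Omega$ if, as $\eps\to0$, $u\to Z_\Omega$ uniformly, $b\to b_\Omega$ locally uniformly away from the fronts, and $b\le B(Z_\Omega)+o(1)$ uniformly.

Suppose that such a state undergoes a regular cut.
On bounded intervals of $t$, Duhamel's formula and Gronwall's inequality show that the solution converges to that of Eq.~\eqref{fast}: uniformly for $u$, and in $L^1$ and locally uniformly away from the fronts for $b$.
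Comparison with the solution of $b_t=f(b,u)$ that starts at $b=1$ supplies the upper bound on $b$.
By (a), the solution approximates the new set at some time $t_\eps\to\infty$ with $\eps t_\eps\to0$.

It remains to show that the approximation persists along a front solution $\Omega(\tau)$, on any bounded interval of $\tau$ without collisions and with $Z>u_1$.
We combine front-shaped barriers \cite{FM,Chen} with an energy estimate for the water.
Fix small $\sigma$ and $\kappa\ll\sigma$. The constants below do not depend on them, and $o(1)$ refers to $\eps\to0$.
We work up to the first time at which $v=u-Z$ has $\|v\|_\infty=\sigma$.

Choose smooth $Z^\pm(x,\tau)$ with $\sigma\le\pm(Z^\pm-Z)\le2\sigma$.
Let $d(x,\tau)$ be smooth in $x$, positive outside $\Omega$, equal to the signed distance near the fronts, and bounded away from zero elsewhere. Set
\[
b^\pm=\Phi\Big(\frac{d\mp\varrho}{\eps};Z^\pm\Big)\pm\kappa,\qquad \varrho=\kappa+A\sigma\tau,\qquad 0\le\tau\le\tau_0\le\frac1{2A}.
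\]
If $x_i$ is the nearest front, then
\[
b^+_t-\eps^2b^+_{xx}-f(b^+,Z^+)=|\Phi'|\big[c(Z(x_i))-c(Z^+)+A\sigma\big]+f(\Phi,Z^+)-f(\Phi+\kappa,Z^+)+o(1).
\]
For $|d|>2\sigma$, $\Phi'$ is $o(1)$. Elsewhere, the bracket is at least $\sigma$ if $A$ is large.
The difference of the $f$ terms is at least $c_0\kappa$ when $\Phi$ is near a stable state. For other values of $\Phi$, it is at least $-C\kappa$, while $|\Phi'|\ge c_0$.
The expression is therefore positive.
Since $f(b,u)\le f(b,Z^+)$, the comparison principle gives $b\le b^+$. In the same way, $b\ge b^-$.

Let $\varrho_0=\kappa+A\sigma\tau_0$, and let $\psi$ be a smooth cutoff, equal to $1$ for $d\le-3\varrho_0$ and to $0$ for $d\ge-2\varrho_0$.
The barriers show that $\beta=b-B(Z)$ is $O(\sigma)$ on the support of $\psi$, and that $b\le\kappa+o(1)$ for $d\ge2\varrho_0$. Hence,
\begin{align*}
v_t&=v_{xx}-a(b)v-\psi Za'(B)\beta+F,\qquad \|F\|_{L^1}\le C(\varrho_0+\sigma^2)+o(1),\\
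\beta_t&=\eps^2\beta_{xx}+\varphi(B)\,[v-U'(B)\beta]+O(\sigma^2)+o(1)\quad\text{on the support of }\psi.
\end{align*}
Put $J=\int[v^2+\psi Za'(B)\beta^2/\varphi(B)]\,dx$, so that $J(0)=o(1)$.
The terms in $v\beta$ cancel in $dJ/dt$. The diffusion of $\beta$ and the slow motion of the weight contribute at most $o(1)$.
Using $a\ge\nu$, $U'(B)\ge c_0$ and $\|v\|_\infty\le C\|v\|_{H^1}$, we get
\[
\frac{dJ}{dt}\le-c_0J+C(\varrho_0+\sigma^2)^2+o(1).
\]
The whole source term in the equation for $v$ thus has $L^1$ norm at most $C(\varrho_0+\sigma^2)+o(1)$.
The damped heat kernel is bounded by $C(1+t^{-1/2})e^{-\nu t}$, so
\[
\|v\|_\infty\le C(\kappa+A\sigma\tau_0+\sigma^2)+o(1).
\]
If $\tau_0\le1/(4CA)$, this is less than $\sigma/2$, and $\|v\|_\infty$ never reaches $\sigma$ on $[0,\tau_0]$.
Since $\sigma$ and $\kappa$ are arbitrarily small and $\tau_0$ does not depend on them, the solution approximates $\Omega(\tau)$ on this interval.
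Finitely many repetitions complete the proof. \qed

\end{document}
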